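\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\title{The extinction threshold for two mutually enhancing\\ continuous-state populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two continuous-state nonlinear branching populations with power coefficients and mutually enhancing interaction, driven by Brownian motions and spectrally positive stable random measures. We find the critical interaction exponent separating extinction with positive probability from almost sure non-extinction. It is the maximum of three explicit numbers. Two of them come from rare excursions of one population, and they can exceed the value suggested by earlier results. At the critical exponent we find the threshold for the coefficients. We also settle equality at this threshold, except in one degenerate case where both outcomes occur.
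\end{abstract}

\section{Introduction and main results}

A basic question about a continuous-state branching process is whether it can reach zero in finite time. Grey's test \cite{Grey} answers it for the classical process. For size-dependent branching rates, criteria were obtained by martingale methods in \cite{LYZ,MYZ}. For two interacting populations, one-way competition was studied in \cite{RXYZ}, mutual competition in \cite{XYZ24}, and predator--prey interaction in \cite{JXXY}.

Xiong, Yang and Zhou \cite{XYZ} studied extinction for the mutually enhancing system
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dd X_t&=(a_1X_t^{\theta_1}Y_t^{\kappa_1}-b_{10}X_t^{r_{10}})\dd t+\sqrt{2b_{11}X_t^{r_{11}}}\,\dd B_1(t)
+\int_0^\infty\!\!\int_0^{b_{12}X_{t-}^{r_{12}}}\!z\,\tilde N_1(\dd t,\dd z,\dd u),\\
\dd Y_t&=(a_2Y_t^{\theta_2}X_t^{\kappa_2}-b_{20}Y_t^{r_{20}})\dd t+\sqrt{2b_{21}Y_t^{r_{21}}}\,\dd B_2(t)
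+\int_0^\infty\!\!\int_0^{b_{22}Y_{t-}^{r_{22}}}\!z\,\tilde N_2(\dd t,\dd z,\dd u),
\end{aligned}\right.
\end{equation}
and treated its behaviour near infinity in \cite{XYZinf}. Here $X_0,Y_0,a_i,\kappa_i>0$, $\theta_i,r_{ij},b_{ij}\ge0$ and $b_{i1}+b_{i2}>0$. The Brownian motions $B_i$ and the compensated Poisson measures $\tilde N_i$ are independent. The intensity of $N_i$ is $\dd t\,\mu_i(\dd z)\dd u$, where
\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}z^{-1-\alpha_i}\dd z,\qquad 1<\alpha_i<2 .
\]
As in \cite{XYZ}, the pathwise unique solution is run up to the limit $\zeta$ of its exit times from $(1/j,j)^2$, and is frozen at its limiting value afterwards. Let $\tau_0$ be the first time at which $X$ or $Y$ is zero.

With $(\varrho_{i0},\varrho_{i1},\varrho_{i2})=(1,2,\alpha_i)$, put
\[
r_i=\min\{r_{ij}-\varrho_{ij}:b_{ij}>0\},\quad \delta_{ij}=r_{ij}-\varrho_{ij}-r_i,\quad
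\beta_{ij}=b_{ij}1_{\{\delta_{ij}=0\}},\quad b_i=\sum_j\beta_{ij}.
\]
Terms with $b_{ij}=0$ are always omitted. The $\beta_{ij}$ are the coefficients of the terms that are of leading order near zero. Proposition 1.2 and Theorems 1.3 and 1.7 of \cite{XYZ} decide whether $\PP\{\tau_0<\infty\}>0$ unless
\begin{equation}\label{range}
m_i:=-r_i>0\quad\text{and}\quad s_i:=r_i+1-\theta_i>0,\qquad i=1,2 .
\end{equation}
\emph{We assume \eqref{range} throughout.} Note that $m_i+s_i=1-\theta_i\le1$.

In this range \cite[Theorem 1.4]{XYZ} gives non-extinction when $\kappa_1\kappa_2<s_1s_2$. Extinction for $\kappa_1\kappa_2>s_1s_2$ is stated there under additional hypotheses (Theorem 1.10), and some cases of $\kappa_1\kappa_2=s_1s_2$ are considered (Theorems 1.6 and 1.11). One might expect that $\kappa_1\kappa_2=s_1s_2$ is always the phase boundary. We show that it is not, and we determine the true boundary with no additional hypothesis.

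Exchanging the two populations if necessary, we may suppose that
\begin{equation}\label{label}
\frac{\kappa_1m_1}{s_1m_2}\ge\frac{\kappa_2m_2}{s_2m_1}.
\end{equation}
Define
\[
\psi_i(\lambda)=-\beta_{i0}\lambda+\beta_{i1}\lambda(\lambda-1)
+\beta_{i2}\lambda(\lambda-1)\frac{\Gamma(\alpha_i-\lambda)}{\Gamma(\alpha_i)\Gamma(2-\lambda)},
\]
with $\lambda<\alpha_i$ if $\beta_{i2}>0$. This is the Laplace exponent of a L\'evy process with no negative jumps and mean $-b_i$. Let $\gamma\ge1$ be the positive root of $\psi_1$, with $\gamma=\infty$ if $\beta_{11}=\beta_{12}=0$. Then $\psi_1<0$ on $(0,\gamma)$, and $\gamma<\alpha_1$ if $\beta_{12}>0$. Set
\[
p=\frac{\kappa_1}{s_1},\qquad p_*=\frac{m_2}{m_1},\qquad h=1-\theta_2,\qquad n=m_1+\kappa_2,\qquad q=\frac hn,
\]
and
\begin{equation}\label{pc}
p_0=\frac{s_2}{\kappa_2},\qquad p_1=\frac{q\gamma-m_2}{\gamma-m_1},\qquad
p_2=\frac{q\alpha_1-m_2}{r_{12}},\qquad p_c=\max\{p_0,p_1,p_2\}.
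\end{equation}
Here we take $p_1=0$ if $\gamma=\infty$, and $p_2=0$ if $b_{12}=\beta_{12}$. Thus $p_2$ is used only when $X$ has jumps that are not of leading order.

\begin{theorem}\label{T1}
Assume \eqref{range} and \eqref{label}. Then $\PP\{\tau_0<\infty\}>0$ if $p>p_c$, and $\PP\{\tau_0<\infty\}=0$ if $p<p_c$.
\end{theorem}

The inequality $\kappa_1\kappa_2>s_1s_2$ is $p>p_0$. The other two numbers have the following heuristic meaning when $p\ge p_0>p_*$. While $Y$ is near a small value $y$, which lasts for a time of order $y^{m_2}$, the process $X$ fluctuates rapidly around $y^p$. An excursion of $X$ to height $x$ adds about $x^n$ to $Y^h$, so it lifts $Y$ appreciably once $x\approx y^q$. The leading noise produces such excursions at rate $y^{-pm_1+(p-q)\gamma}$, and single jumps produce them at rate $y^{pr_{12}-q\alpha_1}$. These rates equal $y^{-m_2}$ at $p=p_1$ and $p=p_2$, respectively.

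We turn to the critical case. If $p=p_c$, then either $p_0>p_*$ or $p=p_0=p_*$; see Subsection \ref{bal}. Let $S$ be the L\'evy process with $\E e^{\lambda S_t}=e^{t\psi_1(\lambda)}$, and put
\[
I_c=\int_0^\infty e^{cS_t}\dd t\quad(c>0),\qquad \nu(l)=\E\big[(a_1s_1I_{s_1})^{l/s_1}\big].
\]

\begin{definition}\label{DL}
Let $p=p_c$.

(a) Suppose that $p_0>p_*$. If $p=p_0=p_1$, put $\Lambda=\infty$. Otherwise put
$\Lambda=-b_2+\sum_{j:\,p_j=p}\Lambda_j$, where
\begin{align*}
\Lambda_0&=\frac{a_2\,\nu(n)}{\nu(m_1)},\qquad\qquad
\Lambda_1=\frac{a_1\gamma\,\nu(\gamma-s_1)}{\nu(m_1)}\cdot
\frac{\pi(ha_2)^{\gamma/n}\,\E[I_n^{\gamma/n-1}]}{hn\,\psi_1'(\gamma)\sin(\pi\gamma/n)},\\
\Lambda_2&=\frac{b_{12}\,\nu(r_{12}+m_1)}{\nu(m_1)}\cdot
\frac{\pi(\alpha_1-1)(ha_2)^{\alpha_1/n}\,\E[I_n^{\alpha_1/n}]}{h\,\Gamma(\alpha_1)\Gamma(2-\alpha_1)\sin(\pi\alpha_1/n)} .
\end{align*}
The $\Lambda_j$ that occur in the sum are finite and positive.

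(b) Suppose that $p=p_0=p_*$. Put $\Lambda=-b_2+a_2\int\xi^{\kappa_2}\Pi(\dd\xi)$, with $\Pi$ as follows. If $\beta_{i1}=\beta_{i2}=0$ for both $i$, then $\Pi$ is the point mass at $(a_1/b_1)^{1/s_1}$. Otherwise, replace every $b_{ij}$ in \eqref{sde} by $\beta_{ij}$ and run $X/Y^p$ on the clock $\int Y_t^{-m_2}\dd t$. This gives an ergodic Markov process (see Lemma \ref{LPsi}), and $\Pi$ is its stationary law.
\end{definition}

\begin{theorem}\label{T2}
Assume \eqref{range}, \eqref{label} and $p=p_c$.
\begin{itemize}
\item[\rm(i)] If $\Lambda<0$, then $\PP\{\tau_0<\infty\}>0$.
\item[\rm(ii)] If $\Lambda>0$, then $\PP\{\tau_0<\infty\}=0$.
\item[\rm(iii)] If $\Lambda=0$, then $\PP\{\tau_0<\infty\}=0$, except possibly when
\begin{equation}\label{static}
\beta_{21}=\beta_{22}=0\quad\text{and}\quad p_0>p_1\vee p_2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{example}
The new threshold already appears for diffusions. For $\kappa\ge3/20$, consider
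\[
\dd X=a_1Y^{\kappa}\dd t+\sqrt{2X^{5/4}}\,\dd B_1,\qquad \dd Y=a_2X^{5/4}\dd t+\sqrt{2Y^{7/4}}\,\dd B_2 .
\]
The inequality $\kappa_1\kappa_2>s_1s_2$ reads $\kappa>3/20$. However, $p=4\kappa$, $\gamma=1$, $n=2$, $p_0=3/5$ and $p_c=p_1=1$. Dufresne's identity \cite{Duf} gives $\E[I_2^{-1/2}]=2/\sqrt\pi$, so $\Lambda=a_1\sqrt{\pi a_2}-1$ at $\kappa=1/4$. Hence extinction has positive probability if and only if $\kappa>1/4$, or $\kappa=1/4$ and $\pi a_1^2a_2<1$.
\end{example}

\begin{remark}
Theorem \ref{T1} also shows that Theorems 1.10(i) and 1.11 of \cite{XYZ} need a further hypothesis when jumps are present. Take $\theta_1=\theta_2=b_{11}=b_{22}=0$, $b_{10}=b_{12}=b_{20}=b_{21}=1$ and
\[
r_{10}=\tfrac14,\quad r_{11}=r_{12}=\tfrac9{16},\quad r_{20}=\tfrac34,\quad r_{21}=2,\quad \alpha_1=\kappa_2=\tfrac54 .
\]
Both drifts dominate near zero, and those theorems assert extinction for $\kappa_1>3/20$, and for $\kappa_1=3/20$ with small $a_1$. But $p=4\kappa_1$ and $p_c=p_2=2/3$, so there is no extinction for $3/20\le\kappa_1<1/6$. The discrepancy comes from \cite[Lemma 3.9(i)]{XYZ}. The jump integral bounded there from below by $-Cv$ is of order $-v^{\alpha_1/\rho_1}$ as $v\to0$. A bound of the correct order appears in \cite[Lemma 3.2(iiia)]{XYZinf}. Our proofs use none of these results.
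\end{remark}

\begin{remark}
The one case that we do not decide is $p=p_c$ and $\Lambda=0$ under \eqref{static}. Given the other parameters, it is a single value of $a_1$. Both outcomes occur there. For $r>3/2$, the system
\[
\dd X=(Y^{1/2}-X^{1/2})\dd t+\sqrt{2X^r}\,\dd B_1,\qquad \dd Y=(X^{1/2}-Y^{1/2})\dd t+\sqrt{2Y^r}\,\dd B_2
\]
falls in this case, and $\psi_i$, $p_j$ and $\Lambda$ do not depend on $r$. Proposition \ref{Ptest} gives extinction for $r<2$ (take $g=(x+y)^{1-r/2}$) and non-extinction for $r\ge2$ (take $g=-\log(x+y)$).
\end{remark}

We now describe the proofs. Like \cite{LYZ,RXYZ,XYZ}, we use test functions in the spirit of Chen's criteria \cite{Chen}. When $p_0>p_*$, the main term of our test function is the expected value of a power, or of the logarithm, of $Y$ at the end of the current excursion of $X$. Lamperti's representation \cite{Lam} expresses it through $I_n$, and $\Lambda_1$ reflects the Cram\'er tail of $I_n$ (compare \cite{Gol,Riv}). We add correctors as in the perturbed test function method \cite{PSV}. The fact that excursions of a fast variable can act as jumps of a slow one is known from kinetic models \cite{FT}. When $p=p_0=p_*$, the two populations have the same time scale, and we use ergodicity of their ratio instead.

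Section 2 contains the criteria and a comparison principle. Section 3 proves the theorems. The letters $C,c,\varepsilon$ denote positive constants that may change from line to line.

\section{Criteria for extinction}

For a function $f$ of one variable, Taylor's formula gives
\begin{equation}\label{J}
J_if(x):=\int_0^\infty[f(x+t)-f(x)-tf'(x)]\mu_i(\dd t)
=\frac1{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}\int_0^\infty f''(x+t)\,t^{1-\alpha_i}\dd t .
\end{equation}
Put $\cA_if(x)=-b_{i0}x^{r_{i0}}f'(x)+b_{i1}x^{r_{i1}}f''(x)+b_{i2}x^{r_{i2}}J_if(x)$, and let $\cA_i^0$ be the same operator with $\beta_{ij}$ in place of $b_{ij}$. Then $\cA_i^0x^\lambda=\psi_i(\lambda)x^{\lambda-m_i}$. With $\cA_1$ acting on $x$ and $\cA_2$ on $y$, the generator of \eqref{sde} is
\[
\cL=\cA_1+\cA_2+a_1x^{\theta_1}y^{\kappa_1}\partial_x+a_2y^{\theta_2}x^{\kappa_2}\partial_y .
\]
All test functions are $C^2$ on $(0,\infty)^2$ and grow at most linearly on each $[c,\infty)^2$. For such $g$, the process $g(X_t,Y_t)-\int_0^t\cL g(X_s,Y_s)\dd s$ is a local martingale on $[0,\zeta)$. We use the following consequence.

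\begin{itemize}
\item[$(*)$] If $g\ge0$ and $\cL g\le C$ on an open set $O$, then the following event has probability zero: $\zeta<\infty$, the path stays in $O$ on some interval $[t,\zeta)$, and $g(X,Y)\to\infty$ at $\zeta$.
\end{itemize}

Indeed, between a rational time and the next exit from $O$, $g(X_t,Y_t)-Ct$ is a local supermartingale that is bounded below on bounded time intervals.

\begin{lemma}\label{Lorigin}
Up to null sets, $\tau_0<\infty$ if and only if $\zeta<\infty$ and the path is bounded. In that case $(X_t,Y_t)\to(0,0)$ as $t\uparrow\zeta$.
\end{lemma}

\begin{proof}
The functions $\cL e^{-x}$ and $\cL e^{-y}$ are bounded above on $(0,\infty)^2$. By supermartingale convergence, $X$ and $Y$ have limits in $[0,\infty]$ at $\zeta$ when $\zeta<\infty$. At least one limit is $0$ or $\infty$. Since $\theta_1-1<r_1$, for each $\varepsilon>0$ there is $c>0$ with $\cL x^{-1}\le0$ on $\{x<c,\ y>\varepsilon\}$. By $(*)$, $X$ cannot tend to $0$ while $Y$ has a limit in $(0,\infty]$. The same holds with the roles reversed.
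\end{proof}

\begin{proposition}\label{Pcomp}
Consider two systems \eqref{sde} satisfying \eqref{range}, with the same noise coefficients and with drifts $F_i\le\tilde F_i$ $(i=1,2)$ on a square $(0,c)^2$. If the second system has positive extinction probability from some initial point, then the first has positive extinction probability from every initial point.
\end{proposition}

\begin{proof}
Drive both systems by the same noise, from ordered initial points in the square, and stop when either leaves $(1/j,c)^2$. We use the Yamada--Watanabe argument, as in \cite{FL}. Take convex $C^2$ functions $\varphi_N(t)\uparrow t^+$ that vanish for $t\le0$, with $0\le\varphi_N'\le1$ and $t\varphi_N''(t)\le2/N$. Let $\Delta=X-\tilde X$.

In It\^o's formula for $\varphi_N(\Delta)$, the Brownian correction is $O(1/N)$. The jump rate is nondecreasing, so the jump correction vanishes when $\Delta\le0$. When $\Delta>0$ it is at most $C\int(z\wedge N^{-1}z^2)\mu_1(\dd z)$, which tends to $0$. Since $\tilde F_1$ increases in $y$, the drift term is at most $C[(X-\tilde X)^++(Y-\tilde Y)^+]$. We argue in the same way for $Y$, let $N\to\infty$, and apply Gronwall's inequality. Letting $j\to\infty$, we get $X\le\tilde X$ and $Y\le\tilde Y$ up to the first extinction or exit from the square.

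By Lemma \ref{Lorigin} and the Markov property, there is a point from which the second system dies without leaving the square, with positive probability. Hence, for some $\varepsilon>0$, the first system has positive extinction probability from every point with $x+y\le\varepsilon$.

Any other initial point lies in $O=\{\varepsilon<x+y<N\}$ for some $N$. Let $g=e^{-K(x+y)}$. On $O$ the drifts are bounded and one coordinate exceeds $\varepsilon/2$. Thus $\cL g\ge(cK^{\alpha_1\wedge\alpha_2}-CK)g\ge e^{-KN}$ on $O$ for large $K$. Let $T$ be the minimum of $\zeta$ and the exit time from $O$. Then $\E T<\infty$ and $\E g(X_T,Y_T)\ge g(X_0,Y_0)>e^{-KN}$. So with positive probability the system either dies at time $T$ or enters $\{x+y\le\varepsilon\}$. The strong Markov property finishes the proof.
\end{proof}

In particular, positivity of $\PP\{\tau_0<\infty\}$ does not depend on the initial point.

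\begin{proposition}\label{Ptest}
Let $g\in C^2((0,\infty)^2)$, with $g/(x+y)$ bounded outside every neighbourhood of the origin.
\begin{itemize}
\item[\rm(i)] If $g\to\infty$ at the origin and $\cL g$ is bounded above near it, then $\PP\{\tau_0<\infty\}=0$.
\item[\rm(ii)] If $g\ge0$ near the origin, and $g\to0$ and $\cL g\to-\infty$ at the origin, then $\PP\{\tau_0<\infty\}>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\cL(x+y)$ is bounded near the origin, we may add a multiple of $x+y$ to $g$ and assume that $g\ge x+y$ everywhere. Part (i) follows from $(*)$ and Lemma \ref{Lorigin}.

For (ii), choose $c$ with $\cL g\le-1$ on $\{x+y<c\}$. Let $T$ be the exit time from this set, and start from a point where $g<c$. Then $\E[T\wedge\zeta]\le g(X_0,Y_0)$ and $\PP\{T<\zeta\}\le g(X_0,Y_0)/c<1$. Now apply Lemma \ref{Lorigin} and Proposition \ref{Pcomp}.
\end{proof}

\section{Proofs of the main results}

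We first collect some notation and known facts. Write $[f](x)=|xf'(x)|+|x^2f''(x)|$. For functions of two variables we write $[f]_x$ and $[f]_y$. By \eqref{J}, if $[f](x')\le H\cdot(x'/x)^b$ for all $x'\ge x$, where $b<\alpha_i$, then
\begin{equation}\label{basic}
\text{the term of $\cA_if(x)$ with coefficient $b_{ij}$ is }O(Hx^{\delta_{ij}-m_i}).
\end{equation}

Since $S$ has no negative jumps, $-\inf_{t\le1}S_t$ has all exponential moments. Hence $I_c$ has all negative moments. The function $M_c(w)=\E[I_c^w]$ is finite for real $w<\gamma/c$ and satisfies
\begin{equation}\label{rec}
-\psi_1(cw)M_c(w)=wM_c(w-1),\qquad 0<\operatorname{Re}w<\gamma/c .
\end{equation}
See \cite{CPY,MZ} for real $w$; the complex case follows by analyticity. In particular $\nu(l)<\infty$ for $l<\gamma$, $\nu(\gamma)=\infty$ if $\gamma<\infty$, and
\begin{equation}\label{recnu}
-\psi_1(l)\nu(l)=a_1l\,\nu(l-s_1),\qquad 0<l<\gamma .
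\end{equation}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2} when $p_0>p_*$}\label{sep}

This subsection does not use \eqref{label}. Until Subsubsection \ref{concl} we assume that $p\ge p_c$, and we exclude the case $p=p_0=p_1$.

\subsubsection{Preliminaries}

Since $q=(m_2+s_2)/(m_1+\kappa_2)$, we have $p_*<q<p_0\le p$. Define
\[
k=\frac{pm_1-m_2}{p-q}=m_1+\frac{qm_1-m_2}{p-q}>m_1 .
\]
For $l>m_1$, the inequality $k\le l$ is equivalent to $p\ge(ql-m_2)/(l-m_1)$, and likewise for equality. Thus
\[
k\le n\wedge\gamma,\qquad k=n\iff p=p_0,\qquad k=\gamma\iff p=p_1 .
\]
If $b_{12}=\beta_{12}$, put $\eta=1$. Otherwise $\delta_{12}>0$, and we put
\[
\eta=r_{12}(p-p_2)=(p-q)(\alpha_1-k)+p\delta_{12}\ge0 .
\]
So $\eta=0$ exactly when $p=p_2$, and in that case
\begin{equation}\label{eta0}
\alpha_1<\alpha_1+\delta_{12}=r_{12}+m_1<k .
\end{equation}

We use the variables
\[
\xi=x/y^p,\qquad z=x/y^q=y^{p-q}\xi,\qquad R=y\vee x^{1/q}.
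\]
In these variables the two interaction terms of $\cL$ are
\[
\mathcal I_1=a_1x^{-m_1}\xi^{-s_1}\,x\partial_x,\qquad \mathcal I_2=a_2x^{-m_1}z^n\,y\partial_y .
\]
All generators below are evaluated at points with $R\le1/2$. With $\bar s=m_1\vee s_1$, errors are measured by the weights
\[
W_l=x^{-m_1}(z\wedge1)^l,\qquad W=W_k+y^{-m_2}\xi^{-\bar s}1_{\{z\le1\}} .
\]
For $z\le1$ we have $R=y$ and
\begin{equation}\label{W1}
y^{(p-q)(k-l)}W_l=y^{-m_2}\xi^{l-m_1},\qquad y^{-m_2}\xi^t\le W\quad(-\bar s\le t\le k-m_1).
\end{equation}
For $z>1$ we have $x=R^q$ and
\begin{equation}\label{W2}
R^{-m_2}=R^{qm_1-m_2}W,\qquad \xi^{-1}\le R^{p-q}.
\end{equation}
In particular $R^{-m_2}\le W$. Let $0\le\lambda<\lambda_0:=m_2\wedge(qm_1-m_2)$. A term is called \emph{negligible} if it is $O(R^{\lambda+\varepsilon}W)$ for some $\varepsilon>0$. We write $\simeq$ for equality up to negligible terms.

\begin{lemma}\label{Lest}
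{\rm(i)} If $0\le a<1$ and $[f]_y\le R^a(y/R)^{m_2}$ everywhere, then $|\cA_2f|\le CR^{a-m_2}$.

{\rm(ii)} Let $0\le l\le k$ and $0\le b\le1$. Fix $y$, and suppose that $[f]_x\le H:=(z\wedge1)^l(z\vee1)^b$ for all $x$. Then
\[
|(\cA_1-\cA_1^0)f|\le CR^{\varepsilon_l}x^{-m_1}H+Cy^{\eta-m_2}1_{\{z\le1\}},
\]
with $\varepsilon_l>0$ and $C$ independent of $f$ and $y$. There is one exception: if $l=k$, $\eta=0$ and $z\le1$, the jump term must be omitted from the left side. For a sum of such majorants $H$, the bounds add.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{basic}. In (ii), the drift and diffusion terms carry a factor $x^{\delta_{1j}}\le R^{q\delta_{1j}}$ with $\delta_{1j}>0$. By \eqref{basic}, so does the jump term when $z>1$. It remains to treat the jump term for $z\le1$ and $\delta:=\delta_{12}>0$.

If $l\le\alpha_1$, then $H(z')\le z^{l-\delta/2}(z'/z)^{1\vee(\alpha_1-\delta/2)}$ for $z'\ge z$. By \eqref{basic} and $x\le z$, the jump term is $O(x^{\delta/2}W_l)$.

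If $l>\alpha_1$, then \eqref{J} gives $|J_1f|\le Cy^{-q\alpha_1}$, and
\[
x^{r_{12}}y^{-q\alpha_1}=y^{\eta-m_2}\xi^{r_{12}}=x^\delta z^{\alpha_1-l}W_l .
\]
For $\xi\le1$ we use the middle expression. Between $\xi=1$ and $z=1$, the factor $x^\delta z^{\alpha_1-l}$ is monotone in $x$, with end values $y^{\eta+(p-q)(k-l)}$ and $y^{q\delta}$. Both exponents are positive outside the exceptional case. All these estimates come from inserting the majorant in \eqref{J}, so they are additive.
\end{proof}

The rescaled motion of $X$ with $Y$ frozen has generator $\cG=\cA_1^0+a_1\xi^{\theta_1}\partial_\xi$, acting on functions of $\xi$. The next lemma solves its Poisson equation.

\begin{lemma}\label{Lpois}
For $-s_1<l<k$ there is $u\in C^2((0,\infty))$ such that
\[
\cG u=\xi^{l-m_1}-\nu(l)/\nu(m_1),\qquad |u|+[u]\le C(1+\xi^{l\vee m_1}).
\]
\end{lemma}

\begin{proof}
Write $s=s_1$, $\rho=l/s>-1$ and $A_t=a_1s\int_0^te^{sS_r}\dd r$. The operator $\xi^{m_1}\cG$ generates the process
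\[
\xi_t=e^{S_t}\Big(\xi^s+a_1s\int_0^te^{-sS_r}\dd r\Big)^{1/s}.
\]
Let $A'$ be an independent copy of $A_\infty$. Time reversal and independence of increments give
\[
\E\xi_t^l=\E(A_t+\xi^se^{sS_t})^\rho,\qquad \nu(l)=\E(A_t+A'e^{sS_t})^\rho .
\]
Fix a small $\varepsilon>0$. Considering $B\le A$ and $B>A$ separately, we see that $F(B)=(A+B)^\rho-A^\rho$ satisfies
\[
|F|+[F]\le C\big(B^\varepsilon A^{\rho-\varepsilon}+B^\rho1_{\{\rho>0\}}\big).
\]
If $\rho>0$, then $\E e^{lS_t}=e^{t\psi_1(l)}$ decays exponentially. By H\"older's inequality, so does $\E[e^{\varepsilon sS_t}A_t^{\rho-\varepsilon}]$. If $\rho\le0$, we use $A_t\ge a_1s(t\wedge1)\exp(s\inf_{r\le1}S_r)$ and the Cauchy--Schwarz inequality. They bound the last expectation by $Ce^{-ct}(t\wedge1)^{\rho-\varepsilon}$, which is integrable in $t$.

Therefore $u_l(\xi)=-\int_0^\infty(\E\xi_t^l-\nu(l))\dd t$ is well defined and can be differentiated twice under the integral, and $|u_l|+[u_l]\le C(1+\xi^{l\vee m_1})$. By the Markov property, $u_l(\xi_t)-\int_0^t(\xi_r^l-\nu(l))\dd r$ is a martingale. It\^o's formula then gives $\xi^{m_1}\cG u_l=\xi^l-\nu(l)$. Take $u=u_l-\nu(l)u_{m_1}/\nu(m_1)$.
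\end{proof}

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(0,1/2]$ and to $0$ on $[1,\infty)$. Put
\[
T_\lambda u(x,y)=y^{\lambda+(p-q)k}\,u(\xi)\,\chi(z)\chi(y).
\]

\begin{lemma}\label{Lcorr}
Suppose that $|u|+[u]\le C(1+\xi^l)$ with $0\le l<k$. Then $T_\lambda u$ is bounded, and there is $\varepsilon>0$, independent of $\lambda$, such that
\[
T_\lambda u=O(R^{\lambda+\varepsilon}),\qquad
\cL T_\lambda u=y^{\lambda-m_2}\cG u(\xi)1_{\{z\le1\}}+O(R^{\lambda+\varepsilon}W).
\]
\end{lemma}

\begin{proof}
Let $f=T_\lambda u$ and $\varepsilon'=(p-q)(k-l)$. The function $f$ vanishes unless $z,y\le1$, and there
\[
|f|+[f]_x+[f]_y\le Cy^\lambda\big(y^{(p-q)k}+y^{\varepsilon'}z^l\big)\le Cy^{\lambda+\varepsilon'} .
\]
The term $\cA_2f$ is negligible by Lemma \ref{Lest}(i), and $\mathcal I_2f$ is negligible because $n\ge k$. The other terms of $\cL f$ vanish for $z>1$, so let $z\le1$. By Lemma \ref{Lest}(ii),
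\[
|(\cA_1-\cA_1^0)f|\le Cy^\lambda\sum_{l'\in\{0,l\}}y^{(p-q)(k-l')}\big(y^{\varepsilon_{l'}}W_{l'}+y^{-m_2}\big),
\]
which is negligible by \eqref{W1}.

By scaling, $\cA_1^0+\mathcal I_1$ maps $y^{\lambda+(p-q)k}u(\xi)$ to $y^{\lambda-m_2}\cG u(\xi)$. The difference between the former function and $f$ vanishes for $z\le1/2$, and it satisfies $[\,\cdot\,]_x\le Cy^{\lambda+\varepsilon'}z^l$. Its contribution to the differential terms of $\cA_1^0+\mathcal I_1$ is thus $O(y^{\lambda+\varepsilon'}W_k)$. A jump term is present only if $\beta_{12}>0$, and then $l<k\le\gamma<\alpha_1$. By \eqref{J} it contributes $O(y^{\lambda+\varepsilon'}W_{\alpha_1})$, and $W_{\alpha_1}\le W_k$.
\end{proof}

The following function absorbs all negligible terms.

\begin{lemma}\label{Labs}
For every sufficiently small $\varepsilon>0$ there is a $C^2$ function $G$ with $0\le G\le C(1+x)$ such that, near the origin,
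\[
G\le CR^{\lambda+\varepsilon},\qquad \cL G\le-R^{\lambda+2\varepsilon}W+CR^{\lambda+\varepsilon-m_2}.
\]
\end{lemma}

\begin{proof}
Take $\varepsilon$ so small that $a:=\lambda+2\varepsilon<\lambda_0$ and $l:=k-\varepsilon/(p-q)>m_1$. Put
\[
A=y^az^l,\qquad B=x^{a/q},\qquad G_1=\frac{AB}{A+B}=\frac{x^{a/q}}{1+z^{a/q-l}} .
\]
Since $ql-a>m_2$, we have
\[
G_1\asymp R^a(z\wedge1)^l,\qquad [G_1]_x\le CG_1,\qquad [G_1]_y\le CR^a(y/R)^{m_2},\qquad \partial_yG_1\le0 .
\]
The map $(A,B)\mapsto AB/(A+B)$ is concave, increasing and homogeneous of degree one. As $0<a/q<l<\gamma$, it follows that
\[
\cA_1^0G_1\le x^{-m_1}\big(\psi_1(l)A\,\partial_AG_1+\psi_1(a/q)B\,\partial_BG_1\big)\le-cx^{-m_1}G_1 .
\]
Together with Lemma \ref{Lest}, this gives
\[
\cL G_1\le(-c+CR^{\varepsilon_l}+C\xi^{-s_1})R^aW_l+CR^{a-m_2}.
\]
For small $R$ and $\xi$ above some constant $\xi_0$, the bracket is at most $-c/2$. For small $R$ and $\xi\le\xi_0$, \eqref{W2} forces $z\le1$, and \eqref{W1} gives $\xi^{-s_1}R^aW_l\le Cy^{\lambda+\varepsilon-m_2}\xi^{-\bar s}$. Since $W_l\ge W_k$, near the origin we obtain
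\[
\cL G_1\le-cR^aW_k+Cy^{\lambda+\varepsilon-m_2}\xi^{-\bar s}1_{\{z\le1\}}+CR^{a-m_2}.
\]

Next let $u=1/(1+\xi^{m_1\wedge s_1})$ and $G_2=T_{\lambda+\varepsilon}u$. As $\xi\to0$ we have $\xi^{\theta_1}u'\sim-(m_1\wedge s_1)\xi^{-\bar s}$. By \eqref{basic}, $\cA_1^0u=o(\xi^{-\bar s})$ as $\xi\to0$, and $\cG u$ is bounded for $\xi\ge1$. Hence $\cG u\le C-c\xi^{-\bar s}$. Lemma \ref{Lcorr} gives
\[
\cL G_2\le y^{\lambda+\varepsilon-m_2}(C-c\xi^{-\bar s})1_{\{z\le1\}}+CR^{\lambda+\varepsilon+\varepsilon^*}W,
\]
where $\varepsilon^*>0$ does not depend on $\varepsilon$. For $\varepsilon<\varepsilon^*$ we can take $G=K_1G_1+K_2G_2$, choosing first $K_1$ and then $K_2$ large.
\end{proof}

\subsubsection{Construction of the test functions}

Let $F_\lambda(y)=(y^\lambda-1)/\lambda$, with $F_0=\log$. Define
\[
\Phi_\lambda(x,y)=\E F_\lambda\big((y^h+ha_2x^nI_n)^{1/h}\big)=F_\lambda(y)+y^\lambda\phi_\lambda(z),
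\qquad \phi_\lambda(z):=\Phi_\lambda(z,1).
\]
Put $\rho=\lambda/h$. Then $\rho<k/n$, so the expectation is finite.

\begin{lemma}\label{LPhi}
We have $\Phi_0=\log R+O(1)$, and $1+\lambda\Phi_\lambda\asymp R^\lambda$ for $\lambda>0$. Moreover,
\begin{equation}\label{harm}
(\cA_1^0+\mathcal I_2)\Phi_\lambda=0,\qquad
[\Phi_\lambda]_x\le CR^\lambda(z\wedge1)^k,\qquad [\Phi_\lambda]_y\le CR^\lambda(y/R)^h .
\end{equation}
For $z\le1$, the remainder $r(z)=\phi_\lambda(z)-C_\lambda z^k$ satisfies $|r|+[r]\le Cz^{k+\varepsilon}$, where
\[
C_\lambda=\begin{cases}
0,&k<n\wedge\gamma,\\
-a_2/\psi_1(n),&k=n<\gamma,\\[2pt]
\dfrac{\Gamma(1-\gamma/n)\Gamma(\gamma/n-\rho)}{\Gamma(1-\rho)}\cdot
\dfrac{(ha_2)^{\gamma/n}M_n(\gamma/n-1)}{hn\,\psi_1'(\gamma)},&k=\gamma<n .
\end{cases}
\]
\end{lemma}

\begin{proof}
The ratio $(y^h+ha_2x^nI_n)/R^h$ lies between $1\wedge ha_2I_n$ and $1+ha_2I_n$. This gives the first assertions. Differentiating under the expectation, it also gives the bound on $[\Phi_\lambda]_y$ and $[\Phi_\lambda]_x\le CR^\lambda$.

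The process given by $x_t=xe^{S_t}$ and $y_t^h=y^h+ha_2\int_0^tx_r^n\dd r$ has generator $x^{m_1}(\cA_1^0+\mathcal I_2)$. Since $\Phi_\lambda(x_t,y_t)$ is the conditional expectation of $F_\lambda(y_\infty)$ given the past, it is a martingale. This proves the identity in \eqref{harm}.

For $\rho<\operatorname{Re}w<1$, integration by parts and the beta integral give
\[
\int_0^\infty F_\lambda\big((1+t)^{1/h}\big)t^{-w-1}\dd t=\frac{\Gamma(1-w)\Gamma(w-\rho)}{hw\,\Gamma(1-\rho)}=:\hat F(w).
\]
The function $\hat F$ decays exponentially on vertical lines. By Mellin inversion and Fubini's theorem,
\[
\phi_\lambda(z)=\frac1{2\pi i}\int_{\operatorname{Re}w=c}\hat F(w)(ha_2)^wM_n(w)\,z^{nw}\dd w,\qquad \rho<c<k/n .
\]
Suppose that $\gamma<\infty$. For $0\le a\le\gamma+\varepsilon$, the L\'evy--Khintchine formula gives
\[
\operatorname{Re}\psi_1(a+it)-\psi_1(a)
=-\beta_{11}t^2-\beta_{12}\int(1+v)^a\big[1-\cos(t\log(1+v))\big]\mu_1(\dd v)\le-c'(t^2\wedge|t|)
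\]
with $c'>0$. So, for small $\varepsilon$, the simple zero $\gamma$ is the only zero of $\psi_1$ with real part in $[nc,\gamma+\varepsilon]$, and $1/\psi_1$ is bounded in this strip away from $\gamma$. By \eqref{rec}, $M_n$ extends to $c\le\operatorname{Re}w\le(\gamma+\varepsilon)/n$, has a simple pole at $\gamma/n$, and is bounded away from that pole.

In all cases we may therefore move the contour to $\operatorname{Re}w=(k+\varepsilon)/n$. If $k<n\wedge\gamma$, no pole is crossed. If $k=n<\gamma$, we cross only the pole of $\Gamma(1-w)$ at $1$. If $k=\gamma<n$, we cross only the pole of $M_n$. The residues, computed from \eqref{rec}, give $C_\lambda z^k$. The remaining integral is $O(z^{k+\varepsilon})$, and stays so after applying $z\partial_z$ once or twice. This proves the expansion, and with it the bound on $[\Phi_\lambda]_x$ for $z\le1$.
\end{proof}

Put $C'_\lambda=b_{12}\int\phi_\lambda\,\dd\mu_1$ if $\eta=0$; this is finite by \eqref{eta0}. If $\eta>0$, all terms containing $C'_\lambda$ are omitted. Reading $\psi_2(\lambda)/\lambda$ as $-b_2$ at $\lambda=0$, define
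\begin{equation}\label{D}
D(\lambda)=\frac{\psi_2(\lambda)}\lambda+a_1kC_\lambda\frac{\nu(k-s_1)}{\nu(m_1)}
+C'_\lambda\frac{\nu(r_{12}+m_1)}{\nu(m_1)} .
\end{equation}

\begin{proposition}\label{Pmain}
For each $0\le\lambda<\lambda_0$ there are $\varepsilon>0$ and functions $g_\lambda^\pm$ satisfying the growth condition of Proposition \ref{Ptest} such that, near the origin, $g_\lambda^\pm=\Phi_\lambda+O(R^{\lambda+\varepsilon})$ and
\[
\cL g_\lambda^+\le R^{\lambda-m_2}\big(D(\lambda)+CR^\varepsilon\big),\qquad
\cL g_\lambda^-\ge R^{\lambda-m_2}\big(D(\lambda)-CR^\varepsilon\big).
\]
\end{proposition}

\begin{proof}
By \eqref{harm},
\[
\cL\Phi_\lambda=\cA_2\Phi_\lambda+\mathcal I_1\Phi_\lambda+(\cA_1-\cA_1^0)\Phi_\lambda .
\]
Lemma \ref{Lest}(ii) applies to a multiple of $y^{-\lambda}\Phi_\lambda$, with $l=k$ and $b=\lambda/q$. For $z>1$ all three terms are negligible, by Lemma \ref{Lest} and \eqref{W2}. We now treat them in turn for $z\le1$.

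First, $\cA_2F_\lambda\simeq y^{\lambda-m_2}\psi_2(\lambda)/\lambda$. By \eqref{basic},
\[
\cA_2\big(y^\lambda\phi_\lambda(z)\big)=O(y^{\lambda-m_2}z^k)=O(y^{\lambda+qm_1-m_2}W_k),
\]
which is negligible.

Second, Lemma \ref{LPhi} and \eqref{W1} give
\[
\mathcal I_1\Phi_\lambda=a_1y^{\lambda-m_2}\xi^{k-s_1-m_1}\big(kC_\lambda+O(z^\varepsilon)\big).
\]
We may take $\varepsilon\le s_1$. Since $z^\varepsilon=y^{(p-q)\varepsilon}\xi^\varepsilon$, the error is negligible by \eqref{W1}.

Third, $(\cA_1-\cA_1^0)\Phi_\lambda$ is negligible by Lemma \ref{Lest}(ii), except for its jump term when $\eta=0$. That term equals $b_{12}y^{\lambda-m_2}\xi^{r_{12}}J_1\phi_\lambda(z)$. By \eqref{eta0} and \eqref{harm}, for small $\varepsilon$ we have $|\phi_\lambda''(t)|\le Ct^{\alpha_1+\varepsilon-2}$ for all $t>0$, and $\phi_\lambda(0+)=\phi_\lambda'(0+)=0$. Hence \eqref{J} and scaling give
\[
\Big|J_1\phi_\lambda(z)-\int\phi_\lambda\,\dd\mu_1\Big|
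\le C\int_0^\infty t^{\alpha_1+\varepsilon-2}\big|(t-z)^{1-\alpha_1}1_{\{t>z\}}-t^{1-\alpha_1}\big|\dd t=Cz^\varepsilon .
\]
This error is negligible as well, because $r_{12}<k-m_1$.

We have shown that
\[
\cL\Phi_\lambda\simeq y^{\lambda-m_2}1_{\{z\le1\}}
\Big(\frac{\psi_2(\lambda)}\lambda+a_1kC_\lambda\xi^{k-s_1-m_1}+C'_\lambda\xi^{r_{12}}\Big).
\]
Apply Lemma \ref{Lpois} with $l=k-s_1$ and, if $\eta=0$, with $l=r_{12}+m_1$. It shows that the bracket equals $D(\lambda)+\cG u$ for some $u$ as in Lemma \ref{Lcorr}. That lemma and \eqref{W2} give
\[
\cL(\Phi_\lambda-T_\lambda u)=D(\lambda)R^{\lambda-m_2}+O(R^{\lambda+\varepsilon'}W)
\]
for some $\varepsilon'>0$. Take $g_\lambda^\pm=\Phi_\lambda-T_\lambda u\pm G$, with $G$ from Lemma \ref{Labs} for a small $\varepsilon<\varepsilon'/2$.
\end{proof}

\subsubsection{Completion of the proofs}\label{concl}

The function $D$ is continuous at $0$. If $p>p_c$, then $D(0)=-b_2$. If $p=p_c$, then $D(0)=\Lambda$. Indeed, the middle term of \eqref{D} is $\Lambda_0$ when $k=n$, by \eqref{recnu}. It is $\Lambda_1$ when $k=\gamma$, by the reflection formula. The last term is $\Lambda_2$, because
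\[
\int_0^\infty\log(1+ct^n)\,t^{-1-\alpha_1}\dd t=\frac{\pi c^{\alpha_1/n}}{\alpha_1\sin(\pi\alpha_1/n)}\qquad(\alpha_1<n).
\]

\emph{The case $D(0)<0$.} Choose a small $\lambda>0$ with $D(\lambda)<0$, and let $g=g_\lambda^++1/\lambda$. Near the origin $g\asymp R^\lambda$, and $\cL g\to-\infty$ since $\lambda<m_2$. Proposition \ref{Ptest}(ii) gives extinction with positive probability.

\emph{The case $D(0)>0$.} Proposition \ref{Ptest}(i) with $g=-g_0^-$ gives non-extinction.

\emph{The case $D(0)=0$, with \eqref{static} false.} Each term of \eqref{D} is nondecreasing in $\lambda$. The first is strictly increasing if $\beta_{21}+\beta_{22}>0$, by strict convexity of $\psi_2$. The second is strictly increasing if $p=p_1$, since $\Gamma'/\Gamma$ is increasing. The third is strictly increasing if $p=p_2$, since $F_\lambda(t)$ is so for $t>1$. Thus $D(\lambda)>0$ for $\lambda>0$. Let $\varepsilon$ be the exponent attached to $g_0^-$, choose $0<\lambda<\varepsilon\wedge\lambda_0$, and put $g=-g_0^--g_\lambda^-$. Near the origin $g=-\log R+O(1)$ and
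\[
\cL g\le CR^{\varepsilon-m_2}-\tfrac12D(\lambda)R^{\lambda-m_2}\le0 .
\]
Proposition \ref{Ptest}(i) gives non-extinction.

\emph{The excluded case $p=p_c=p_0=p_1$.} Here $n=\gamma$. Replace $b_{10}x^{r_{10}}$ by $(\beta_{10}+\varepsilon)x^{1-m_1}$. This lowers the drift near the origin and replaces $S_t$ by $S_t-\varepsilon t$. The new system has $\gamma>n$ and still has $p=p_c=p_0$. As $\varepsilon\downarrow0$, monotone convergence shows that its $\nu(n)$ tends to $\infty$ while its $\nu(m_1)$ stays bounded. So its $\Lambda$ is positive for small $\varepsilon$, and it does not die out. By Proposition \ref{Pcomp}, neither does the original system.

\emph{The case $p<p_c$.} Replace $a_1y^{\kappa_1}$ by $a_1'y^{p_cs_1}$. For any $a_1'>0$, this lowers the drift near the origin and leaves $p_c$ unchanged. Since $\nu(l)$ is proportional to $(a_1')^{l/s_1}$, each $\Lambda_j$ is proportional to a positive power of $a_1'$. For large $a_1'$ the new system is therefore critical with $\Lambda>0$. Proposition \ref{Pcomp} again gives non-extinction. \qed

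\subsection{Proofs of Theorems \ref{T1} and \ref{T2} when $p_0\le p_*$}\label{bal}

Now $q\le p_*$. Since $r_{12}\ge\alpha_1-m_1$ when $b_{12}>0$, \eqref{pc} gives $p_c\le p_*$. Condition \eqref{label} reads $pp_0\ge p_*^2$. Hence either $p>p_*\ge p_c$, or $p=p_0=p_*=p_c$.

Suppose that $p>p_*$. Decrease $\kappa_2$ until $p_0$ is slightly larger than $p_*$. This raises the drift on the unit square. As $p_0\downarrow p_*$, both $q$ and $p_c$ tend to $p_*$, so we can keep $p>p_c$. Subsection \ref{sep} and Proposition \ref{Pcomp} give extinction with positive probability. This completes the proof of Theorem \ref{T1}.

From now on $p=p_0=p_*$.

\subsubsection{Preliminaries}

Put $\xi=x/y^p$, $\vartheta=\log\xi$ and $\ell=\log(x+y^p)$. With $\Omega=\xi^{-m_1}+1+\xi^{-m_1-s_1}+\xi^{\kappa_2}$, define
\[
w_1=\xi^{-m_1}/\Omega,\qquad w_2=1/\Omega,\qquad v_1=\xi^{-m_1-s_1}/\Omega,\qquad v_2=\xi^{\kappa_2}/\Omega .
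\]
We regard all these quantities as functions of $(\log x,\log y)$. The $w_i$ and $v_i$ are bounded functions of $\vartheta$ with bounded logarithmic derivatives, and the $w_i$ decay exponentially as $|\vartheta|\to\infty$.

Run $(\log X,\log Y)$ on the clock $\int Y^{-m_2}\Omega\,\dd t$. By It\^o's formula and the scaling of $\mu_i$, until $(X,Y)$ leaves the unit square this process has the law of the solution $Z=(Z^1,Z^2)$ of
\begin{equation}\label{Z}
\dd Z^i=\Big(a_iv_i-\sum_jc_{ij}\Big)\dd t+\sqrt{2c_{i1}}\,\dd B_i
+\int_0^\infty\log\big(1+c_{i2}^{1/\alpha_i}u\big)\tilde N_i(\dd t,\dd u).
\end{equation}
Here $c_{ij}=b_{ij}w_i\exp(\delta_{ij}(Z^i\wedge0))$, and $N_i$ now has intensity $\dd t\,\mu_i(\dd u)$. Let $\bar Z$ solve \eqref{Z} with $\beta_{ij}w_i$ in place of $c_{ij}$. Its coefficients depend only on $\vartheta$, so $\Theta=\vartheta(\bar Z)$ is a Markov process.

Differentiation in $c$ and scaling show that
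\[
\big\|\log(1+c^{1/\alpha_i}\,\cdot)-\log(1+c'^{\,1/\alpha_i}\,\cdot)\big\|_{L^2(\mu_i)}\le C|\sqrt c-\sqrt{c'}| .
\]
Both equations therefore have bounded Lipschitz coefficients and global solutions. Their jump kernels are dominated by a multiple of the image of $\mu_i$ under $\log(1+u)$. Hence, for some $c>0$ and uniformly in the initial point,
\begin{equation}\label{expm}
\E\exp\Big(c\sup_{t\le1}|Z_t-Z_0|\Big)+\E\exp\Big(c\sup_{t\le1}|\bar Z_t-\bar Z_0|\Big)\le C .
\end{equation}
The coefficients of the two equations differ by $O(e^{c(\ell\wedge0)})$. Using the same noise for all solutions, Gronwall's inequality and \eqref{expm} give
\begin{equation}\label{gron}
\E|\bar Z_t-\bar Z_t'|^2\le e^{Ct}|\bar Z_0-\bar Z_0'|^2,\qquad
\E|Z_1-\bar Z_1|^2\le Ce^{c\ell(Z_0)}\quad\text{if }Z_0=\bar Z_0 .
\end{equation}

Let $P$ be the time-one transition operator of $Z$. Let $\bar P_t$ be the semigroup of $\bar Z$, and $\bar P=\bar P_1$. Put $Q=\cosh(c_0\vartheta)$, where $c_0>0$ is fixed and sufficiently small. The increment $Z_1-Z_0$ tends in probability to $(0,a_2)$ as $\vartheta\to\infty$, and to $(a_1,0)$ as $\vartheta\to-\infty$, uniformly in $\ell$. In both limits $|\vartheta|$ decreases by a fixed amount and the increment of $\ell$ tends to $0$. By \eqref{expm} and uniform integrability, there are $c_1,K>0$ such that
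\begin{equation}\label{foster}
P(e^{a\ell}Q)-e^{a\ell}Q\le e^{a\ell}\big(-c_1Q+C1_{\{|\vartheta|\le K\}}\big),\qquad 0\le a\le c_0 .
\end{equation}
The same inequality holds for $\bar P$.

We call the system \emph{noisy} if $\beta_{i1}+\beta_{i2}>0$ for some $i$.

\begin{lemma}\label{LPsi}
In the noisy case, the law $\Pi$ of Definition \ref{DL}(b) exists and $\Lambda$ is finite. If the system is noisy, or if $\Lambda<0$, there is a function $\Psi=\ell+U(\vartheta)$ with the following properties.
\begin{itemize}
\item[\rm(a)] $U$ is bounded, and $|U(\vartheta)-U(\vartheta')|\le CQ(\vartheta)|\vartheta-\vartheta'|^\iota$ for some $0<\iota\le1/2$.
\item[\rm(b)] $\bar P\Psi-\Psi$ is a continuous function of $\vartheta$ that has the sign of $\Lambda$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that the system is noisy. We claim that for $\Theta_0$ in a compact set, the law of $\Theta_1$ dominates a fixed nonzero measure. If $\beta_{12}=\beta_{22}=0$, then $\Theta$ is a nondegenerate one-dimensional diffusion with smooth coefficients. It has a positive continuous transition density, and the claim follows.

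Otherwise, use \eqref{expm} to choose a larger compact interval in which $\Theta$ stays up to time $1$ with probability at least $1/2$. There is a unit interval $E$ outside it on which the density of jumps from the larger interval is bounded below. The compensation formula for the exit jump and the strong Markov property show that the law of $\Theta_1$ dominates
\[
c\int_0^1\!\!\int_E\PP_{\vartheta'}\{\Theta_{1-t}\in\cdot\,\}\,\dd\vartheta'\dd t .
\]
This proves the claim.

The drift condition \eqref{foster} with $a=0$ and this minorization on sublevel sets of $Q$ are the hypotheses of Harris' theorem \cite{HM}. So $\Theta$ has a unique invariant law $\hat\Pi$, with $\hat\Pi(Q)<\infty$ and
\begin{equation}\label{harris}
|\bar P_tf-\hat\Pi(f)|\le Ce^{-ct}Q\,\|f\|_\infty
\end{equation}
for bounded functions $f$ of $\vartheta$. The clock in Definition \ref{DL}(b) is $\int w_2(\Theta_t)\dd t$. By the ergodic theorem, the process defined there is ergodic, and in the variable $\vartheta$ its stationary law is $\Pi=w_2\hat\Pi/\hat\Pi(w_2)$. Consequently
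\[
\Lambda\,\hat\Pi(w_2)=\hat\Pi(a_2v_2-b_2w_2).
\]

Let $H(\vartheta)$ be the generator of $\bar Z$ applied to $\ell$. It is Lipschitz. Its interaction part is $(a_1v_1\xi+pa_2v_2)/(1+\xi)$ and the rest is $O(w_1+w_2)$, so it decays exponentially. Since $\ell=p\log y+\log(1+e^\vartheta)$, stationarity gives $\hat\Pi(H)=p\,\hat\Pi(a_2v_2-b_2w_2)$. Thus $f=H-p\Lambda w_2$ has mean zero under $\hat\Pi$. Put $U=\int_0^\infty\bar P_tf\,\dd t$. Then
\[
\bar P\Psi-\Psi=p\Lambda\int_0^1\bar P_tw_2\,\dd t,
\]
which proves (b).

As $c_0$ is small, $|f|+w_1+w_2\le CQ^{-2}$. Outside some compact interval, the generator of $\Theta$ applied to $1/Q$ is then at least $c/Q$. By Dynkin's formula, the entrance time $T$ of that interval satisfies $\E\int_0^T|f(\Theta_t)|\dd t\le C$, uniformly in $\Theta_0$. On the interval, $\int_0^N\bar P_tf\,\dd t$ is bounded uniformly in $N$, by \eqref{harris}. The strong Markov property now shows that $U$ is bounded. For $|\vartheta-\vartheta'|\le1$, \eqref{gron} and \eqref{harris} give
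\[
|\bar P_tf(\vartheta)-\bar P_tf(\vartheta')|\le C\min\{e^{Ct}|\vartheta-\vartheta'|,\ e^{-ct}Q(\vartheta)\}.
\]
Integration in $t$ proves (a).

If the system is not noisy, $\bar Z$ solves the ordinary differential equation
\begin{equation}\label{ode}
\dd\bar Z^1=w_1(a_1\xi^{-s_1}-b_1)\dd t,\qquad \dd\bar Z^2=w_2(a_2\xi^{\kappa_2}-b_2)\dd t .
\end{equation}
When $\Lambda<0$, both brackets are negative at some $\xi_0$. The first is then negative for $\xi\ge\xi_0$, and the second for $\xi\le\xi_0$. So $\Psi=\log\max\{x/\xi_0,y^p\}$ strictly decreases along \eqref{ode}. Also $\Psi-\ell$ is a bounded Lipschitz function of $\vartheta$.
\end{proof}

By part (a), \eqref{expm}, \eqref{gron} and H\"older's inequality, there is $\delta>0$ such that $\|\Psi(Z_1)-\Psi(\bar Z_1)\|_{L^2}\le CQe^{\delta\ell}$ whenever the common initial point has $\ell\le0$. For small $\lambda>0$ it follows that
\begin{equation}\label{pert}
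|P\Psi-\bar P\Psi|\le CQe^{\delta\ell},\qquad
|Pe^{\lambda\Psi}-\bar Pe^{\lambda\Psi}|\le CQe^{(\lambda+\delta)\ell}\qquad(\ell\le0).
\end{equation}

\subsubsection{Proof of Theorem \ref{T2} when $p=p_0=p_*$}

\emph{The case $\Lambda<0$.} By Lemma \ref{LPsi}, \eqref{expm} and Taylor's formula, for small $\lambda>0$,
\[
\bar Pe^{\lambda\Psi}-e^{\lambda\Psi}\le e^{\lambda\ell}\big(-c\lambda1_{\{|\vartheta|\le K\}}+C\lambda^2\big),
\]
with constants independent of $\lambda$. Let $V=e^{\lambda\Psi}+\lambda^{3/2}e^{\lambda\ell}Q$. By \eqref{foster} and \eqref{pert},
\[
PV-V\le e^{\lambda\ell}\Big[(C\lambda^{3/2}-c\lambda)1_{\{|\vartheta|\le K\}}+C\lambda^2+(Ce^{\delta\ell}-c_1\lambda^{3/2})Q\Big].
\]
Fix $\lambda\le m_1$ small and then $N$ large, so that the right side is at most $-c'e^{\lambda\ell}$ on $\{\ell\le-N\}$, with $c'>0$. Let $T$ be the first integer $j$ with $\ell(Z_j)>-N$. Summing the inequality and using \eqref{expm}, we get
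\[
\E\sum_{j<T}\ \sup_{j\le t\le j+1}e^{\lambda\ell(Z_t)}\le CV(Z_0).
\]
Choose $Z_0$ with $\vartheta=0$ and $\ell<-N$ so negative that the right side is below $e^{-\lambda N}$. With positive probability the sum is then below $e^{-\lambda N}$. On this event $T=\infty$, the path never leaves the unit square, and $\int_0^\infty e^{\lambda\ell(Z_t)}\dd t<\infty$. The original time runs at rate $y^{m_2}/\Omega\le e^{m_1\ell}\le e^{\lambda\ell}$ with respect to the new clock, so $\zeta<\infty$. Lemma \ref{Lorigin} and Proposition \ref{Pcomp} give $\PP\{\tau_0<\infty\}>0$.

\medskip
For non-extinction it is enough to find a function $V$, bounded below, such that
\begin{equation}\label{goal}
PV\le V\ \text{ on }\{\ell\le-N\}\text{ for some }N,\qquad V\to\infty\ \text{ as }\ell\to-\infty .
\end{equation}
Indeed, supermartingale convergence then shows that $\ell(Z_j)\to-\infty$ has probability zero from every initial point. On the other hand, suppose that extinction is possible. By Lemma \ref{Lorigin} and the Markov property, from some initial point the path tends to the origin inside the unit square with positive probability. Since $Z$ does not explode, this means that $\ell(Z_t)\to-\infty$ as $t\to\infty$, a contradiction.

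\emph{The noisy case with $\Lambda\ge0$.} Let $\Delta=\Psi(\bar Z_1)-\Psi(\bar Z_0)$. Its law depends only on $\vartheta$, continuously, and $\E\Delta\ge0$. Some coordinate of $\bar Z_1$ is unbounded above. If $\bar Z$ has jumps, this follows from one large jump and \eqref{expm}. Otherwise it follows from the support theorem for diffusions. Since $U$ is bounded, $\Delta$ is not almost surely zero.

Fix a small $\lambda>0$ with $2\lambda<\delta\wedge c_0$. The function $\vartheta\mapsto\E[e^{\lambda\Delta}-1-\lambda\Delta]$ is positive and lower semicontinuous. Hence
\[
\bar P\Psi\ge\Psi,\qquad \bar Pe^{\lambda\Psi}-e^{\lambda\Psi}\ge ce^{\lambda\ell}1_{\{|\vartheta|\le K\}} .
\]
The function $V=-\Psi-e^{\lambda\Psi}+e^{2\lambda\ell}Q$ is bounded below and tends to $\infty$ as $\ell\to-\infty$. By \eqref{foster} and \eqref{pert}, for $\ell\le0$,
\[
PV-V\le(Ce^{\delta\ell}-c_1e^{2\lambda\ell})Q+(Ce^{2\lambda\ell}-ce^{\lambda\ell})1_{\{|\vartheta|\le K\}} .
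\]
This is negative when $\ell$ is sufficiently negative, so \eqref{goal} holds.

\emph{The case that is not noisy, with $\Lambda>0$.} Both brackets in \eqref{ode} are positive at some $\xi_0$. The function $v_1$ is bounded away from zero on $\{\xi\le\xi_0\}$, and so is $v_2$ on $\{\xi\ge\xi_0\}$. Thus the Lipschitz function $\Psi=\log\min\{x/\xi_0,y^p\}$ increases along \eqref{ode} at rate at least $c>0$. By \eqref{gron}, $P\Psi-\Psi\ge c/2$ when $\ell$ is sufficiently negative. Since $\Psi\le\ell$, \eqref{expm} and Taylor's formula show that $V=e^{-\lambda\Psi}$ satisfies \eqref{goal} for small $\lambda>0$.

Finally, if the system is not noisy, then $p_1=0$ and $p_2<p_*=p_0$, so \eqref{static} holds. The remaining case $\Lambda=0$ is therefore the exception in part (iii). \qed

\end{document}
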